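\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\nul}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HDZ}{\mathsf{HDZ}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\res}{{\upharpoonright}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{An elementary proof that $\non(\nul^s)$ and $\cov(\nul^s)$\\ do not depend on $s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nul^s$ be the null ideal of the $s$-dimensional Hausdorff measure on Cantor space.
Goto deduced from the Ren--Wang theorem on Furstenberg sets that $\non(\nul^s)$ and $\cov(\nul^s)$ are constant for $0<s<1$.
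We give a self-contained proof in which one union bound for a random function takes the place of the Ren--Wang theorem.
The proof also shows that the common value of $\cov(\nul^s)$ is the covering number of the ideal of sets of Hausdorff dimension zero.
\end{abstract}

\section{Introduction}

The Hausdorff null ideals $\nul^s$, for $0<s<1$, form an increasing chain between the ideal $\HDZ$ of sets of Hausdorff dimension zero and the Lebesgue null ideal $\nul$.
Their cardinal invariants compare with those of $\nul$ as follows.
\begin{enumerate}
    \item The ideals $\nul^s$ and $\nul$ have the same additivity and the same cofinality (Fremlin \cite[534B]{Fremlin}).
    \item Consistently, $\non(\nul^s)<\non(\nul)$ (Shelah--Stepr\=ans \cite{SS}; see also Goto \cite{Goto21}).
    \item Consistently, $\cov(\nul^s)>\cov(\nul)$ (Elekes--Stepr\=ans \cite[Corollary~3.3]{ES}).
\end{enumerate}

The question whether two members of the chain can have different invariants was raised for $\non$ in \cite[Question~7.1]{SS} and for $\cov$ in \cite[Problem~5.4]{ES}.
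Goto \cite{Goto26} recently showed that they cannot, and that $\non(\nul^s)=\non(\HDZ)$.
That proof passes to the Euclidean plane and applies the sharp Furstenberg set estimate of Ren and Wang \cite{RW}.
The statement about $\non$ is also derived there from Y.~Wang's zero--one law for the dimension of Turing ideals \cite[Corollary~1.2]{Wang}, which in turn rests on the Furstenberg set estimate of Orponen and Shmerkin \cite{OS}.

In this paper, we prove directly from the definitions that
\[
\non(\nul^s)=\non(\HDZ)
\quad\text{and}\quad
\cov(\nul^s)=\cov(\HDZ)
\qquad(0<s<1).
\]
This contains Goto's theorems and adds the endpoint $\HDZ$ for $\cov$.

We work in $2^\omega$ with its usual metric, in which the cylinder $[w]$ of all extensions of a finite string $w$ has diameter $2^{-|w|}$.
A set with at least two points lies in a cylinder of the same diameter, and a singleton lies in arbitrarily small cylinders.
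Hence the ideal $\nul^s$ of sets of $s$-dimensional Hausdorff measure zero has the following description: $A\in\nul^s$ if and only if for each $\varepsilon>0$ there is a set $W$ of strings with
\[
A\subseteq\bigcup_{w\in W}[w]
\quad\text{and}\quad
\sum_{w\in W}2^{-s|w|}\le\varepsilon.
\]
As usual, $\dimH A=\inf\{s>0:A\in\nul^s\}$, so that $\HDZ=\bigcap_{s>0}\nul^s$.

Both equalities follow in a few lines from the next proposition, which we prove in Section~\ref{sec:map}.

\begin{prop}\label{prop:main}
There is a continuous map $F:2^\omega\times2^\omega\to2^\omega$ with the following property.
Whenever $0<s<1$ and $A\in\nul^s$, there is a set $B\in\HDZ$ such that
\[
\{y\in2^\omega:F(x,y)\in A\}\in\HDZ
\qquad\text{for all }x\in2^\omega\setminus B.
\]
\end{prop}

The way we use $F$ is taken from \cite[Sections~3 and~4]{Goto26}, where $x$ codes a line in the plane and $y$ selects a point on it.
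Our observation is that nothing requires the maps $F(x,\cdot)$ to parametrize lines, and that for a randomly chosen family of maps the required estimate is a matter of counting.
The count adapts the standard probabilistic construction of dispersers and extractors; see Sipser \cite{Sipser} and Radhakrishnan--Ta-Shma \cite{RT}.
Random finite functions were used to raise the dimension of infinite sequences by Zimand \cite{Zimand}, who computes a sequence of effective dimension close to $1$ from two sequences of positive effective dimension that are independent in the sense of Kolmogorov complexity.
No result of these papers is assumed below.

We need only two cardinal invariants of an ideal $\I$ on $2^\omega$:
\begin{enumerate}
    \item the uniformity $\non(\I)=\min\{|X|:X\subseteq2^\omega,\ X\notin\I\}$;
    \item the covering number $\cov(\I)=\min\{|\mathcal{A}|:\mathcal{A}\subseteq\I,\ \bigcup\mathcal{A}=2^\omega\}$.
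\end{enumerate}

\section{\texorpdfstring{The map $F$}{The map F}}\label{sec:map}

The first lemma is a standard translation of covers into finite sets of strings.

\begin{lem}\label{lem:strings}
\leavevmode
\begin{enumerate}
    \item[(a)] Let $d\ge1$ be an integer, and let $S_n\subseteq\{0,1\}^{n^d}$ satisfy $|S_n|\le2^{o(n^d)}$.
    Then the set of all $x\in2^\omega$ with $x\res n^d\in S_n$ for infinitely many $n$ belongs to $\HDZ$.
    \item[(b)] Let $0<s<1$ and $A\in\nul^s$.
    There are sets $T_n\subseteq\{0,1\}^{n^3}$ with $|T_n|\le2^{n^3-3n^2}$ such that each $z\in A$ satisfies $z\res n^3\in T_n$ for infinitely many $n$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For each $m$, the set is covered by the cylinders $[w]$ with $w\in\bigcup_{n\ge m}S_n$.
For each $s>0$, the sum $\sum_{n\ge m}|S_n|\,2^{-sn^d}$ tends to $0$ as $m\to\infty$.

(b) For $j\ge1$, cover $A$ by cylinders $[w]$, $w\in W_j$, with $\sum_{w\in W_j}2^{-s|w|}\le2^{-j}$, and let $W=\bigcup_jW_j$.
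Strings in $W_j$ have length at least $j$, so each $z\in A$ has arbitrarily long initial segments in $W$.
Therefore, for infinitely many $n$, the string $z\res n^3$ belongs to
\[
T_n=\{w\res n^3:w\in W,\ n^3\le|w|<(n+1)^3\}.
\]
Since $\sum_{w\in W}2^{-s|w|}\le1$, we have $|T_n|\le2^{s(n+1)^3}$.
As $s<1$, this is at most $2^{n^3-3n^2}$ for all large $n$.
Replace the finitely many remaining $T_n$ by the empty set.
\end{proof}

Given a function $c:\omega\times2^{<\omega}\times2^{<\omega}\to\{0,1\}$, define a continuous map $F$ by
\[
F(x,y)(i)=c\bigl(i,\ x\res i^2,\ y\res\lfloor\sqrt{i}\rfloor\bigr)
\qquad(i\in\omega).
\]
For $T\subseteq\{0,1\}^{n^3}$ and $x\in2^\omega$, let
\begin{align*}
Y_n(T,x)&=\{y\res n:y\in2^\omega,\ F(x,y)\res n^3\in T\},\\
X_n(T)&=\{x\res n^4:x\in2^\omega,\ |Y_n(T,x)|\ge n^5\}.
\end{align*}
Thus $X_n(T)$ records those $x$ for which $F(x,\cdot)$ sends many well-separated points into $T$.

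\begin{lem}\label{lem:random}
The function $c$ can be chosen so that $|X_n(T)|<2^{n^3}$ for every $n\ge2$ and every $T\subseteq\{0,1\}^{n^3}$ with $|T|\le2^{n^3-3n^2}$.
\end{lem}
\begin{proof}
Choose the values of $c$ by independent tosses of a fair coin.
Fix $n\ge2$, and write $k=2^{n^3}$ and $r=n^5$.
The string $F(x,y)\res n^3$ is determined by $c$, $\sigma=x\res n^6$ and $\tau=y\res n^2$; denote it by $F_n(\sigma,\tau)$.
A \emph{configuration} consists of
\begin{itemize}
    \item a set $T\subseteq\{0,1\}^{n^3}$ with $|T|\le2^{n^3-3n^2}$;
    \item strings $\sigma_p\in\{0,1\}^{n^6}$ ($p<k$) whose restrictions to $n^4$ are distinct;
    \item for each $p<k$, strings $\tau_{p,q}\in\{0,1\}^{n^2}$ ($q<r$) whose restrictions to $n$ are distinct.
\end{itemize}
There are at most $2^k\cdot2^{kn^6}\cdot2^{krn^2}$ configurations.
Call a configuration \emph{bad} if $F_n(\sigma_p,\tau_{p,q})\in T$ for all $p$ and $q$, and let $E_n$ be the event that some configuration is bad.
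By the definitions of $X_n$ and $Y_n$, if the conclusion fails at $n$, then $E_n$ occurs.

Fix a configuration.
For $n^2\le i<n^3$ we have $i^2\ge n^4$ and $\lfloor\sqrt{i}\rfloor\ge n$, so the triples
\[
\bigl(i,\ \sigma_p\res i^2,\ \tau_{p,q}\res\lfloor\sqrt{i}\rfloor\bigr)
\qquad(n^2\le i<n^3,\ p<k,\ q<r)
\]
are pairwise distinct.
Hence the restrictions of the $kr$ strings $F_n(\sigma_p,\tau_{p,q})$ to the interval $[n^2,n^3)$ are independent and uniformly distributed.
Each of them is the restriction of a member of $T$ with probability at most $|T|\,2^{-(n^3-n^2)}\le2^{-2n^2}$.
So the configuration is bad with probability at most $2^{-2krn^2}$.
Summing over all configurations gives
\[
\Pr(E_n)\le2^{k+kn^6+krn^2-2krn^2}=2^{k(1+n^6-n^7)}\le2^{-n}.
\]
Since $\sum_{n\ge2}2^{-n}<1$, some $c$ lies in none of the events $E_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
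Fix $c$ as in Lemma~\ref{lem:random}.
Given $A\in\nul^s$, take the sets $T_n$ from Lemma~\ref{lem:strings}(b), and let
\[
B=\{x\in2^\omega:x\res n^4\in X_n(T_n)\text{ for infinitely many }n\}.
\]
Since $|X_n(T_n)|<2^{n^3}$ for $n\ge2$, Lemma~\ref{lem:strings}(a) with $d=4$ gives $B\in\HDZ$.

Let $x\notin B$.
Then $|Y_n(T_n,x)|<n^5$ for all large $n$.
If $F(x,y)\in A$, then for infinitely many $n$ we have $F(x,y)\res n^3\in T_n$, and hence $y\res n\in Y_n(T_n,x)$.
By Lemma~\ref{lem:strings}(a) with $d=1$, the set of such $y$ belongs to $\HDZ$.
\end{proof}

\section{\texorpdfstring{$\non(\nul^s)=\non(\HDZ)$}{non(Ns) = non(HDZ)}}

\begin{thm}\label{thm:non}
If $0<s<1$, then $\non(\nul^s)=\non(\HDZ)$.
In particular, $\non(\nul^s)=\non(\nul^t)$ whenever $0<s,t<1$.
\end{thm}
\begin{proof}
The inclusion $\HDZ\subseteq\nul^s$ gives $\non(\HDZ)\le\non(\nul^s)$.

Conversely, let $X\subseteq2^\omega$ with $X\notin\HDZ$, and let $A=F[X\times X]$.
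As $X$ is infinite, $|A|\le|X|$, so it is enough to show that $A\notin\nul^s$.
Otherwise, take $B\in\HDZ$ from Proposition~\ref{prop:main} and pick $x\in X\setminus B$.
Then $X\subseteq\{y:F(x,y)\in A\}\in\HDZ$, a contradiction.
\end{proof}

\section{\texorpdfstring{$\cov(\nul^s)=\cov(\HDZ)$}{cov(Ns) = cov(HDZ)}}

\begin{thm}\label{thm:cov}
If $0<s<1$, then $\cov(\nul^s)=\cov(\HDZ)$.
In particular, $\cov(\nul^s)=\cov(\nul^t)$ whenever $0<s,t<1$.
\end{thm}
\begin{proof}
The inclusion $\HDZ\subseteq\nul^s$ gives $\cov(\nul^s)\le\cov(\HDZ)$.

Conversely, suppose that the sets $A_\alpha\in\nul^s$ ($\alpha<\kappa$) cover $2^\omega$.
For each $A_\alpha$, take $B_\alpha\in\HDZ$ from Proposition~\ref{prop:main}.
If the sets $B_\alpha$ cover $2^\omega$, then $\cov(\HDZ)\le\kappa$.
If they do not, pick $x$ outside their union.
The sets $\{y:F(x,y)\in A_\alpha\}$ ($\alpha<\kappa$) then belong to $\HDZ$ and cover $2^\omega$, so again $\cov(\HDZ)\le\kappa$.
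\end{proof}

\section{The zero--one law revisited}

The proof of the main result is now complete.
As a by-product, we obtain Y.~Wang's law for Turing ideals without Furstenberg set estimates.

\begin{thm}[{Y.~Wang \cite[Corollary~1.2]{Wang}}]
If $I\subseteq2^\omega$ is closed under joins and downward closed under Turing reducibility, then $\dimH I\in\{0,1\}$.
\end{thm}
\begin{proof}
We first make $c$ computable by the usual method of conditional expectations.
Enumerate its domain computably, so that $c$ becomes an element of $2^\omega$.
The events $E_n$ in the proof of Lemma~\ref{lem:random} are clopen sets that can be computed from $n$.
For a string $\rho$, let
\[
M(\rho)=\sum_{n\ge2}\Pr(E_n\mid c\in[\rho]).
\]
The $n$th term is at most $2^{|\rho|-n}$, so $M(\rho)$ can be computed to any precision.
Moreover, $M(\emptyset)<1$, and $M(\rho)$ is the average of $M(\rho0)$ and $M(\rho1)$.
We can therefore compute $c$ bit by bit while keeping $M<1$.
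This $c$ lies in no $E_n$, since otherwise the $n$th term would equal $1$ on its long initial segments.

For this $c$, the real $F(x,y)$ is computable from the join of $x$ and $y$, so $F[I\times I]\subseteq I$.
If $I\notin\HDZ$, the proof of Theorem~\ref{thm:non} shows that $F[I\times I]\notin\nul^s$ for every $0<s<1$.
Hence $\dimH I=1$.
\end{proof}

\section*{Declaration of generative AI}
The proofs and the text of this paper were produced by an AI system.

\end{document}
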